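\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\title{An erasure bound of order $p$ for $\tr[(A\otimes A'+B\otimes B')^{p}]$\\[4pt]
\large Hein\"avaara's measure and R\'enyi information combining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirche, Guan and Tomamichel conjectured that, among pairs of independent bits with quantum side information of prescribed sandwiched R\'enyi entropies of order $p$, erasure channels maximize the entropy of the sum for $p\notin(2,3)$ and minimize it for $p\in[2,3]$. We prove this for $1<p\le4$, in every dimension. The range contains the whole interval of reversal, and it includes the conjectured identity at $p=3$. Integrating Hein\"avaara's tracial joint spectral measure along rays replaces each bit by a classical one. The replacement does not respect tensor products, and we estimate the discrepancy moment by moment. As a consequence, erasure channels are extremal for the quantum Gallager function $E_0(s)$, $0<s\le3$, of the better channel in the polar transform. The orders $p<1$ and $p>4$ remain open.
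\end{abstract}

\section{Introduction}

For a bit $X$ and a finite-dimensional quantum system $E$ in the state $|0\rangle\langle0|\otimes\tau_0+|1\rangle\langle1|\otimes\tau_1$, put $\tau=\tau_0+\tau_1$ and, for $p>0$, $p\ne1$,
\[
K_p(X|E):=\sum_{x=0,1}\tr\Bigl[\bigl(\tau^{\frac{1-p}{2p}}\tau_x\tau^{\frac{1-p}{2p}}\bigr)^p\Bigr],
\qquad
\Psi_p(X|E):=\frac{K_p(X|E)-2^{1-p}}{1-2^{1-p}} .
\]
The sandwiched conditional R\'enyi entropy is $\widetilde H^\downarrow_p=(1-p)^{-1}\log K_p$, and $\Psi_p$ is a decreasing function of it. When $E$ is the output of an erasure channel with uniform input, $\Psi_p$ is the probability of no erasure. For two independent pairs of this kind, $\Psi_p(X+X'|EE')=\Psi_p(X|E)\Psi_p(X'|E')$, with addition modulo $2$. The question is whether this value is extremal among all pairs.

\medskip\noindent\textbf{The Hirche--Guan--Tomamichel problem.}
For classical side information and Shannon entropy, $H(X+X'|EE')$ is smallest for binary symmetric channels (Wyner and Ziv 1973) and largest for erasure channels (Land et al.\ 2005; Sutskover, Shamai, and Ziv 2005). Hirche (2020) found the R\'enyi versions, whose direction changes for $2\le p\le3$. These proofs condition on the value of $E$, which is not possible for a quantum system. Hirche and Reeb (2018) conjectured the optimal bounds for the von Neumann entropy. Hirche, Guan, and Tomamichel (2023, Sec.~V-B) formulated them for $\widetilde H_p^\downarrow$. Their erasure conjecture says that $\Psi_p$ is supermultiplicative for $p\in(0,2]\cup[3,\infty)$ and submultiplicative for $p\in[2,3]$. They proved the case $p=2$ and tested other orders numerically. We know of no earlier proof for any other order $p\ne1$.

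\medskip\noindent\textbf{From states to measures.}
The quantity $K_p$ is the trace of a power of a matrix pencil. Rey-Bellet (2026) showed how to represent such a trace by a positive measure on an interval, by integrating the measure of Hein\"avaara (2025) along rays. He did so for negative powers, in order to turn a problem about sandwiched divergences into a classical one. We use the same construction for positive powers. It attaches to $(X,E)$ a random variable $\theta\in[0,1]$, the bias of a classical bit with the same $\Psi_p$. Classically the bias of $X+X'$ is $\theta\theta'$. In the quantum case it is not, and the work lies in controlling the difference. The outcome is the following.

\begin{theorem}[Erasure bound of order $p$]\label{thm-main}
Let $(X,E)$ and $(X',E')$ be independent, with arbitrary distributions of the bits. Then
\begin{align*}
\text{\rm(i)}\quad&\Psi_p(X+X'|EE')\ \ge\ \Psi_p(X|E)\,\Psi_p(X'|E')&&\text{for }1<p\le2\text{ and }3\le p\le4,\\
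\text{\rm(ii)}\quad&\Psi_p(X+X'|EE')\ \le\ \Psi_p(X|E)\,\Psi_p(X'|E')&&\text{for }2\le p\le3 .
\end{align*}
Equivalently, with $\delta=2^{1-p}$, $K=K_p(X|E)$ and $K'=K_p(X'|E')$,
\[
\widetilde H^\downarrow_p(X+X'|EE')\le\frac1{1-p}\log\Bigl[\delta+\frac{(K-\delta)(K'-\delta)}{1-\delta}\Bigr]
\]
in the first range, and the reverse inequality holds in the second. Erasure channels attain the bound.
\end{theorem}

At $p=2$ and $p=3$ the two parts combine into identities. The second of these was predicted in the same paper. The limit $p\downarrow1$ of (i) is the von Neumann form of the bound (Hirche and Reeb 2018, Conj.~VII.2).

The theorem does not cover the full conjecture. Our argument needs $p>1$ for convexity and $p<4$ for the convergence of an integral, and the orders $p<1$ and $p>4$ are not treated. Nor do we address, for $p\ne2,3$, the companion conjecture in which binary symmetric and pure-state channels give the opposite extreme.

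The plan is as follows. Section~\ref{sec-measure} recalls Hein\"avaara's theorem and reduces the problem to the moments of $\theta$. Section~\ref{sec-second} computes the second moment of a tensor product exactly and finds a gain. Section~\ref{sec-higher} bounds the higher moments with a product test. For $p<3$ we need a second bound on the fourth moment, and Section~\ref{sec-fourth} proves one whose error is paid for by the gain. Section~\ref{sec-proof} assembles the proof.

\subsection{Motivation}

The polar transform replaces two channels by a worse one, $X+X'$ given $EE'$, and a better one, $X'$ given $X+X'$ and $EE'$. Put
\[
G_p(X|E):=\tr\bigl[(\tau_0^{1/p}+\tau_1^{1/p})^p\bigr],\qquad Z_p:=\frac{G_p-1}{2^{p-1}-1}.
\]
For uniform $X$, the quantum Gallager function of the channel is $E_0(p-1)=(p-1)\log2-\log G_p$. For an erasure channel, $Z_p$ is the erasure probability.

\begin{corollary}[The better channel]\label{cor-gallager}
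For $1<p\le2$ and $3\le p\le4$,
\[
Z_p(X'|X+X',EE')\ge Z_p(X|E)\,Z_p(X'|E').
\]
The reverse inequality holds for $2\le p\le3$.
\end{corollary}

For classical channels this extremality is due to Alsan (2014). That it follows from the erasure conjecture was observed by Hirche, Guan, and Tomamichel (2023). We include a short direct derivation.

\section{Hein\"avaara's measure and its radial moments}\label{sec-measure}

\subsection{Hein\"avaara's theorem}

We need the theorem only for truncated powers.

\begin{theorem}[Hein\"avaara 2025, Thm.~1.3]\label{thm-H}
For Hermitian matrices $A,B$ there is a positive measure $\mu_{A,B}$ on $\mathbb R^2$ such that, for all $p>0$ and $x,y\in\mathbb R$,
\[
\tr(xA+yB)_+^p=p(p+1)\int(xa+yb)_+^p\,d\mu_{A,B}(a,b).
\]
\end{theorem}

\subsection{Symmetric pairs}

Fix $p>1$. Call $(A,B)$ a \emph{symmetric pair} if $A\succ0$, $\tr A^p=1$, $-A\preceq B\preceq A$, and some Hermitian unitary $U$ satisfies $UAU=A$ and $UBU=-B$. A singular $A\succeq0$ is restricted to its range. Put
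\[
\Psi(A,B):=\frac{\tr(A+B)^p-1}{2^{p-1}-1}.
\]
If $(A',B')$ is a second symmetric pair, so is $(A\otimes A',B\otimes B')$. Its data carry the superscript $\otimes$. Theorem~\ref{thm-main} and Corollary~\ref{cor-gallager} are instances of the following statement.

\begin{theorem}[Matrix form]\label{thm-matrix}
For symmetric pairs, $\Psi^\otimes\ge\Psi\Psi'$ if $1<p\le2$ or $3\le p\le4$, and $\Psi^\otimes\le\Psi\Psi'$ if $2\le p\le3$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm-main} and Corollary~\ref{cor-gallager}]
Put $A_0=\tau^{1/p}$ and $B_0=\tau^{\frac{1-p}{2p}}(\tau_0-\tau_1)\tau^{\frac{1-p}{2p}}$. Then
\[
K_p=2^{-p}\bigl[\tr(A_0+B_0)^p+\tr(A_0-B_0)^p\bigr].
\]
The pair $A=2^{-1/p}(A_0\oplus A_0)$, $B=2^{-1/p}(B_0\oplus-B_0)$ is symmetric, with $U$ the swap, and $\Psi(A,B)=\Psi_p(X|E)$. For $X+X'$ the matrices $\tau$ and $\tau_0-\tau_1$ are the tensor products of those of the factors. Hence so are $A_0$ and $B_0$, and $\Psi^\otimes=\Psi_p(X+X'|EE')$.

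For the corollary put $S_x=\tau_x^{1/p}$, $A=S_0\oplus S_1$ and $U=I\oplus-I$. Define $B$ by $A+B=[S_x^{1/2}S_y^{1/2}]_{x,y}$. This Gram matrix has the nonzero eigenvalues of $S_0+S_1$, so $\Psi=Z_p(X|E)$. On the two eigenspaces of $U\otimes U'$, the matrix $A\otimes A'+B\otimes B'$ is the Gram matrix of $(S_0\otimes S_0',S_1\otimes S_1')$ and of $(S_0\otimes S_1',S_1\otimes S_0')$. These correspond to the two values of $X+X'$, so $\Psi^\otimes=Z_p(X'|X+X',EE')$.
\end{proof}

From now on $1<p<4$ and $p\ne2,3$, unless stated otherwise. Write $\beta$ for Euler's beta function and set
\[
q:=(p-2)(p-3),\qquad w_k:=\frac{\binom p{2k}}{2^{p-1}-1},\qquad
\psi(\theta):=\sum_{k\ge1}w_k\theta^{2k}=\frac{(1+\theta)^p+(1-\theta)^p-2}{2^p-2}.
\]
The series converges absolutely on $[0,1]$, and $\sum w_k=1$. We have $w_1>0$ and $w_2=qw_1/12$, and all $w_k$ with $k\ge2$ have the sign of $q$. Let $d\omega(s):=s^{p-1}ds/\beta(p,4-p)$ on $(0,\infty)$, so that $\int(u+s)^{-4}d\omega(s)=u^{p-4}$.

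\begin{lemma}[The radial measure]\label{lem-radial}
For a symmetric pair there is a probability measure $\nu$ on $[0,1]$, with moments $m_j=\int\theta^j\,d\nu$, such that
\begin{gather}
\tr(A+tB)^p=\frac12\int\bigl[(1+t\theta)^p+(1-t\theta)^p\bigr]d\nu(\theta),\qquad|t|\le1,\label{eq-pencil}\\
2\tr(B-zA)_+^p=\int(\theta-z)_+^p\,d\nu(\theta),\qquad z\ge0,\label{eq-hockey}\\
\int\tr\bigl[((A+s)^{-1}B)^4\bigr]d\omega(s)=m_4 .\label{eq-m4}
\end{gather}
\end{lemma}

\begin{proof}
Since $A\pm B\succeq0$, Theorem~\ref{thm-H} shows that $\mu_{A,B}$ is carried by the cone $|b|\le a$. Let $\nu$ be the image of $p(p+1)a^p\,d\mu_{A,B}$ under $(a,b)\mapsto|b|/a$. Its mass is $\tr A^p=1$. Theorem~\ref{thm-H} and the symmetry $B\mapsto-B$ give \eqref{eq-pencil} and \eqref{eq-hockey}.

The matrix $(A+s)^{-1/2}B(A+s)^{-1/2}$ has symmetric spectrum. By Sylvester's law of inertia, the number $n_s(z)$ of its eigenvalues above $z>0$ is the number of eigenvalues of $B-zA$ above $zs$. Hence $\int s^{p-1}n_s(z)\,ds=\tr(B-zA)_+^p/(pz^p)$. Multiply by $8z^3$, integrate over $z$, and use \eqref{eq-hockey}. The result is $\frac4p\beta(4-p,p+1)m_4=\beta(p,4-p)m_4$.
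\end{proof}

At $p=1$ this is the measure behind the integral formulas of Frenkel (2023) and Hirche and Tomamichel (2024), which Schmitt (2026) derived from Hein\"avaara's. For \eqref{eq-m4} at $p=1$ see Beigi, Hirche, and Tomamichel (2025). The eigenvalue count is the one behind the order-one density of Rey-Bellet (2026).

By \eqref{eq-pencil}, $\Psi=\int\psi\,d\nu$. Define the \emph{defects} $\Delta_k:=m_{2k}^\otimes-m_{2k}m_{2k}'$, and let $\iint$ denote integration against $d\nu(\theta)\,d\nu'(t)$. Then
\begin{equation}\label{eq-split}
\Psi^\otimes-\Psi\Psi'=\sum_{k\ge1}w_k\Delta_k+\iint\Gamma(\theta,t),\qquad\Gamma(\theta,t):=\psi(\theta t)-\psi(\theta)\psi(t).
\end{equation}
If one of the pairs commutes, the defects vanish and only the classical term is left. That term is a covariance with respect to the weights $w_k$. With $\delta_k(\theta):=\theta^2-\theta^{2k}\ge0$,
\begin{equation}\label{eq-cov}
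\Gamma(\theta,t)=\sum_kw_k\delta_k(\theta)\delta_k(t)-\sum_kw_k\delta_k(\theta)\sum_kw_k\delta_k(t)
=\sum_{j<k}w_jw_k(\theta^{2j}-\theta^{2k})(t^{2j}-t^{2k}).
\end{equation}

\section{The second moment: a product formula}\label{sec-second}

Work in an eigenbasis of $A$, with eigenvalues $a_i$. Define the even measure $\kappa$ on $\mathbb R$ and the function $\Phi$ on $[1,\infty)$ by
\[
\kappa:=\sum_{i,k}|B_{ik}|^2(a_ia_k)^{p/2-1}\,\delta_{\frac12\log(a_i/a_k)},\qquad
\Phi(\cosh x):=\frac{\sinh((p-1)x)}{(p-1)\sinh x}.
\]
Here $\delta_x$ is a point mass. Clearly $\kappa^\otimes=\kappa*\kappa'$. Differentiating \eqref{eq-pencil} twice at $t=0$ gives
\begin{equation}\label{eq-m2}
m_2=\sum_{i,k}|B_{ik}|^2\frac{a_i^{p-1}-a_k^{p-1}}{(p-1)(a_i-a_k)}=\int\Phi(\cosh x)\,d\kappa(x).
\end{equation}
For $c\ge1$ put
\[
r(s,c):=\frac1{1+2cs+s^2},\qquad\widehat\Phi(c):=\int r^2\,d\omega,\qquad\chi(c):=\frac43\int s^2r^3\,d\omega>0 .
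\]

\begin{lemma}[Differential relations]\label{lem-ode}
For $c\ge1$,
\[
\Phi''=q\chi,\qquad q\widehat\Phi=3\bigl[(2-p)\Phi+c\Phi'\bigr],\qquad
\Phi-\widehat\Phi=(c^2-1)\chi,\qquad\widehat\Phi''\le\tfrac37(4-p)(5-p)\chi .
\]
\end{lemma}

\begin{proof}
For $p<2$, partial fractions and $\beta(p,4-p)=\frac q6\beta(p,2-p)$ give $\Phi=\frac q6\int r\,d\omega$. This yields the first identity. The second follows by integrating
\[
\partial_s(s^pr)=s^{p-1}\bigl[(p-2)r+2r^2-c\,\partial_cr\bigr]
\]
over $(0,\infty)$. Both identities extend to $p<4$ by analyticity in $p$.

The definition of $\Phi$ gives $(c^2-1)\Phi''+3c\Phi'+p(2-p)\Phi=0$, and the third identity follows. Differentiating this equation twice gives $(c^2-1)\chi''+7c\chi'+(4-p)(2+p)\chi=0$. Since $\chi''\ge0$, we have $c\chi'\le-\frac17(4-p)(2+p)\chi$. Insert this in $\widehat\Phi''=3[(4-p)\chi+c\chi']$.
\end{proof}

For real $x,y$ write $\xi=\cosh x$, $\eta=\cosh y$, $S=\sinh x\sinh y$ and $c_\pm=\cosh(x\pm y)=\xi\eta\pm S$. We use two averages over the interval between $c_-$ and $c_+$:
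\[
\overline f:=\frac12\int_{-1}^1f(\xi\eta+\sigma S)\,d\sigma,\qquad
\langle f\rangle:=\frac34\int_{-1}^1(1-\sigma^2)f(\xi\eta+\sigma S)\,d\sigma .
\]
Integration by parts gives
\begin{equation}\label{eq-trap}
\frac{f(c_+)+f(c_-)}2-\overline f=\frac12\int_{-1}^1\sigma Sf'(\xi\eta+\sigma S)\,d\sigma=\frac{S^2}3\langle f''\rangle .
\end{equation}
The substitution $c=\cosh v$ gives
\begin{equation}\label{eq-product}
\overline\Phi=\Phi(\xi)\Phi(\eta),
\end{equation}
which is the classical product formula for the spherical functions of hyperbolic $3$-space.

\begin{proposition}[Second moment]\label{prp-second}
Let $D:=\int\!\!\int\frac13S^2\langle\chi\rangle\,d\kappa(x)\,d\kappa'(y)\ge0$. Then $\Delta_1=qD$, and so $w_1\Delta_1=12w_2D$.
\end{proposition}

\begin{proof}
Since $\kappa'$ is even, \eqref{eq-m2} gives $m_2^\otimes=\int\!\!\int\frac12[\Phi(c_+)+\Phi(c_-)]\,d\kappa\,d\kappa'$. Apply \eqref{eq-trap}, \eqref{eq-product} and $\Phi''=q\chi$.
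\end{proof}

\section{Higher moments: a product test}\label{sec-higher}

Fix $0<z<1$, and put $M=B-zA$, $M'=B'-zA'$ and $H=B\otimes B'-zA\otimes A'$. Then
\[
(1-z)H=M\otimes M'-z\,(A-B)\otimes(A'-B').
\]
Let $e_i$ be orthonormal eigenvectors for the positive eigenvalues $\lambda_i$ of $M$, and put $n_i=\langle e_i,(A-B)e_i\rangle\ge0$. The diagonal entries of $H$ on the vectors $e_i\otimes e_j'$ are
\[
h_{ij}=\frac{\lambda_i\lambda_j'-z\,n_in_j'}{1-z}.
\]
The unitary $V=U\otimes U'$ commutes with $H$, so the vectors $V(e_i\otimes e'_j)$ give the same entries. The two families need not be orthogonal. The next lemma says that both may nevertheless be counted.

\begin{lemma}[Doubling]\label{lem-double}
$\tr H_+^p\ge2\sum_{i,j}(h_{ij})_+^p$.
\end{lemma}

\begin{proof}
Put $u_{ki}=\langle Ue_k,e_i\rangle$. The vector $e_i$ is an eigenvector of $B-zA$, and $Ue_k$ is an eigenvector of $-B-zA$ with eigenvalue $\lambda_k$. Therefore
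\[
\langle Ue_k,Be_i\rangle=\frac{\lambda_i-\lambda_k}2\,u_{ki},\qquad
\langle Ue_k,Ae_i\rangle=-\frac{\lambda_i+\lambda_k}{2z}\,u_{ki}.
\]
For $v=e_i\otimes e_j'$ and $\tilde v=V(e_k\otimes e_l')$ this gives
\[
\langle\tilde v,Hv\rangle\langle v,\tilde v\rangle=\frac{|u_{ki}u'_{lj}|^2}4\Bigl[(\lambda_i-\lambda_k)(\lambda_j'-\lambda_l')-\frac{(\lambda_i+\lambda_k)(\lambda_j'+\lambda_l')}z\Bigr]\le0 .
\]
For $h>0$ let $P$ project onto the span of the $e_i\otimes e_j'$ with $h_{ij}>h$, and let $\widetilde P=VPV$. The display shows that $\tr(HP\widetilde P)\le0$. Also $\tr(P\widetilde P)\ge0$ and $0\preceq(P-\widetilde P)^2\preceq I$. Hence
\[
\tr(H-h)_+\ge\tr\bigl[(H-h)(P-\widetilde P)^2\bigr]
=2\tr[(H-h)P]-2\tr[(H-h)P\widetilde P]\ge2\sum_{i,j}(h_{ij}-h)_+ .
\]
Integrate against $p(p-1)h^{p-2}\,dh$.
\end{proof}

\begin{proposition}[Higher moments]\label{prp-higher}
For $k\ge2$ we have $\Delta_k\ge-\iint L_k$, where $L_k$ is a symmetric function with the following properties for $0\le\theta\le t\le1$.
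\begin{enumerate}
\item[(i)] $L_k(\theta,t)\le\ell_k(\theta,t):=\theta^{2k}\bigl[t^{2k}-1+2k(1-t)\bigr]$.
\item[(ii)] If $p>3$, then $L_k(\theta,t)\le\frac12\delta_k(\theta)\delta_k(t)$.
\item[(iii)] If $p>2$ and $k\ge3$, then $L_k(\theta,t)\le\delta_k(\theta)\delta_k(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.}
Differentiating \eqref{eq-hockey} in $z$ gives $2\tr(M_+^{p-1}A)=\int(\theta-z)_+^{p-1}d\nu$. Since $A-B=(1-z)A-M$,
\[
2\sum_i\lambda_i^p=\int(\theta-z)_+^p\,d\nu,\qquad
2\sum_i\lambda_i^{p-1}n_i=\int(\theta-z)_+^{p-1}(1-\theta)\,d\nu .
\]
Apply the inequality $(x-y)_+^p\ge x^p-px^{p-1}y$, valid for $x,y\ge0$, to each term of Lemma~\ref{lem-double}. This gives
\[
\int(\vartheta-z)_+^p\,d\nu^\otimes(\vartheta)=2\tr H_+^p\ge\iint g_z,\qquad g_z:=\frac{x^p-px^{p-1}y}{(1-z)^p},
\]
where now $x=(\theta-z)_+(t-z)_+$ and $y=z(1-\theta)(1-t)$. The function $g_z$ is bounded uniformly in $z$. The measure $d\pi_k=z^{2k-p-1}dz/\beta(2k-p,p+1)$ on $(0,1)$ satisfies $\int(\theta-z)_+^p\,d\pi_k=\theta^{2k}$. So $\Delta_k\ge-\iint L_k$ with
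\[
L_k:=(\theta t)^{2k}-\int g_z\,d\pi_k=\int\bigl[(\theta t-z)_+^p-g_z\bigr]d\pi_k .
\]
Let $\theta\le t$. Only $z<\theta$ contributes. Put $\lambda=\theta-z$ and $\varrho=(t-z)/(1-z)\le t$.

\emph{Step 2: proof of (i).}
Using $\varrho^p\ge1-p(1-\varrho)$ and $\varrho^{p-1}\le1$,
\[
g_z=\varrho^p\lambda^p-p\varrho^{p-1}(1-\varrho)z(1-\theta)\lambda^{p-1}
\ge\lambda^p-p(1-\varrho)\bigl[\lambda+z(1-\theta)\bigr]\lambda^{p-1}
=\lambda^p-p(1-t)\theta\lambda^{p-1}.
\]
The integral of the right side over $z<\theta$ against $\pi_k$ is $\theta^{2k}[1-2k(1-t)]$.

\emph{Step 3: proof of (ii) and (iii).}
For $z<\theta$ we have $x-y=(1-z)(\theta t-z)$. For $p>2$, Taylor's formula gives
\[
(\theta t-z)_+^p-g_z\le\binom p2\frac{x^{p-2}y^2}{(1-z)^p}\le\binom p2t^{p-2}(1-t)^2z^2\lambda^{p-2}.
\]
Integrating,
\[
L_k\le\tfrac12(2k-p)(2k+1-p)\,t^{p-2}(1-t)^2\theta^{2k}.
\]
On the other hand, with $G=1+t+\dots+t^{2k-3}$,
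\[
\delta_k(\theta)\delta_k(t)=\theta^{2k}(\theta^{2-2k}-1)\,t^2(1-t^{2k-2})\ge\theta^{2k}(1-t)^2\,t^{4-2k}G^2 .
\]
The inequality between arithmetic and geometric means gives $t^{4-2k}G^2\ge(2k-2)^2t$, and (ii) follows.

For (iii) it suffices that $t^{4-2k}G^2\ge(k-1)(2k-1)$. Dropping the last term of $G$ gives $t^{2-k}G\ge2k-3$, which is enough for $k\ge4$. For $k=3$ we have $G/t=t^{-1}+1+t+t^2\ge\frac{13}4>\sqrt{10}$, as one sees separately for $t\le\frac12$ and $t\ge\frac12$.
\end{proof}

\section{The fourth moment}\label{sec-fourth}

\begin{proposition}[Fourth moment]\label{prp-fourth}
For $1<p<3$, with $C_p:=\frac97\bigl[(4-p)(5-p)+2\bigr]$,
\[
\Delta_2\ge-\iint\delta_2(\theta)\delta_2(t)-C_pD .
\]
\end{proposition}

Two lemmas prepare the proof. The first deals with a word in which two different resolvents occur. The second compares the resulting errors with the integrand of $D$. Both use the identity
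\begin{equation}\label{eq-spline}
\frac1{u^2v^2}=\int_0^1\frac{6\sigma(1-\sigma)}{(\sigma u+(1-\sigma)v)^4}\,d\sigma,\qquad u,v>0 .
\end{equation}
It expresses a product of resolvents as the order-$4$ Stieltjes transform of a B-spline (Curry and Schoenberg 1966, Lemma 6; see also Rey-Bellet 2026).

\subsection{Two lemmas}

\begin{lemma}[Two resolvents]\label{lem-two}
Let $u,v>0$, $R_u=(uA+s)^{-1}$ and $C=R_uBR_v-R_vBR_u$. Then
\[
\int\tr\bigl[(R_uB)^2(R_vB)^2\bigr]d\omega\ge m_4\int\frac{d\omega}{(u+s)^2(v+s)^2}-\frac12\int\tr(C^*ACA)\,d\omega .
\]
\end{lemma}

\begin{proof}
Since $CB$ is the commutator of $R_uB$ and $R_vB$,
\[
\tr\bigl[(R_uB)^2(R_vB)^2\bigr]=\tr(R_uBR_vB)^2-\tfrac12\tr(CB)^2 .
\]
Here and below $\tr(T)^2$ means $\tr(T^2)$. Because $A^{-1/2}BA^{-1/2}$ is a contraction, $|\tr(CB)^2|\le\tr(C^*ACA)$.

Put $Q=(R_uR_v)^{1/2}$ and $Y=Q^{1/2}BQ^{1/2}$. The matrix $R_u^{1/2}BR_v^{1/2}$ is similar to $Y$, so H\"older's inequality gives
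\[
\tr(R_uBR_vB)^2=\|R_u^{1/2}BR_v^{1/2}\|_4^4\ge\tr Y^4 .
\]
Let $g_\sigma=R_{\sigma u+(1-\sigma)v}Q^{-1}$, a positive function of $A$. Two more applications of H\"older's inequality give the Lieb--Thirring type bound
\[
\tr(R_{\sigma u+(1-\sigma)v}B)^4=\tr(g_\sigma Y)^4\le\tr(g_\sigma^2Y^2)^2\le\tr(g_\sigma^4Y^4).
\]
By \eqref{eq-spline}, $\int_0^16\sigma(1-\sigma)g_\sigma^4\,d\sigma=I$. Hence
\[
\tr Y^4\ge\int_0^16\sigma(1-\sigma)\tr(R_{\sigma u+(1-\sigma)v}B)^4\,d\sigma .
\]
By \eqref{eq-m4} and scaling, $\int\tr(R_bB)^4d\omega=b^{p-4}m_4=m_4\int(b+s)^{-4}d\omega$ for $b>0$. A second use of \eqref{eq-spline} finishes the proof.
\end{proof}

\begin{lemma}[Error kernel]\label{lem-error}
For $1<p<3$ and real $x,y$,
\[
\mathcal E(x,y):=\frac{\widehat\Phi(c_+)+\widehat\Phi(c_-)}2-\widehat\Phi(\xi)\widehat\Phi(\eta)+\int\bigl[r(s,c_+)-r(s,c_-)\bigr]^2d\omega\le C_p\,\frac{S^2}3\langle\chi\rangle .
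\]
\end{lemma}

\begin{proof}
Both sides are even in each variable and symmetric in $x,y$, so assume $0<x\le y$.

\emph{Step 1: the main part.}
By \eqref{eq-spline}, $[r(s,c_+)-r(s,c_-)]^2=16S^2s^2\langle r^4\rangle$. Since $\widehat\Phi''=24\int s^2r^4d\omega$, the integral in $\mathcal E$ equals $\frac23S^2\langle\widehat\Phi''\rangle$. With \eqref{eq-trap},
\[
\mathcal E=S^2\langle\widehat\Phi''\rangle+\mathcal R,\qquad\mathcal R:=\overline{\widehat\Phi}-\widehat\Phi(\xi)\widehat\Phi(\eta).
\]
By Lemma~\ref{lem-ode} the first term is at most $\frac37(4-p)(5-p)S^2\langle\chi\rangle$. It remains to show that $\mathcal R\le\frac67S^2\langle\chi\rangle$.

\emph{Step 2: a formula for $\mathcal R$.}
Apply $\xi\partial_\xi$ to \eqref{eq-product}. Since $\xi\partial_\xi S=S+S/(\xi^2-1)$ and $S^2=(\xi^2-1)(\eta^2-1)$, formula \eqref{eq-trap} gives
\[
\xi\Phi'(\xi)\Phi(\eta)=\overline{c\Phi'}+\tfrac q3(\eta^2-1)\langle\chi\rangle .
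\]
By Lemma~\ref{lem-ode}, $\widehat\Phi(\xi)\Phi(\eta)=\overline{\widehat\Phi}+(\eta^2-1)\langle\chi\rangle$, and therefore
\[
\mathcal R=(\eta^2-1)\bigl[\widehat\Phi(\xi)\chi(\eta)-\langle\chi\rangle\bigr].
\]
The required bound follows from the two inequalities
\begin{equation}\label{eq-two-bounds}
\chi(\eta)\le\xi^2\langle\chi\rangle,\qquad\xi^2\widehat\Phi(\xi)\le1+\tfrac67(\xi^2-1).
\end{equation}

\emph{Step 3: the first inequality.}
Since $r^{-1}=2s(u+c)$ with $u=\frac12(s+s^{-1})\ge1$, the function $\chi$ is a positive mixture of the functions $(u+c)^{-3}$, $u\ge1$. Put
\[
\Pi=(u+c_+)(u+c_-)=u^2+2u\xi\eta+\xi^2+\eta^2-1 .
\]
By \eqref{eq-spline}, $\langle(u+c)^{-4}\rangle=\Pi^{-2}$. Differentiating in $u$, $\langle(u+c)^{-5}\rangle=(u+\xi\eta)\Pi^{-3}$. The Cauchy--Schwarz inequality then gives $\langle(u+c)^{-3}\rangle\ge[(u+\xi\eta)\Pi]^{-1}$. Now $u+\xi\eta\le\xi(u+\eta)$, and
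\[
\xi(u+\eta)^2-\Pi=(\xi-1)(u^2+\eta^2-\xi-1)\ge0
\]
because $\eta\ge\xi$. Hence $\langle(u+c)^{-3}\rangle\ge\xi^{-2}(u+\eta)^{-3}$.

\emph{Step 4: the second inequality.}
The substitution $v=s/(1+s)$ gives $\widehat\Phi(\xi)=\mathbb E\,[1+2v(1-v)(\xi-1)]^{-2}$, where $v$ has the $\mathrm{Beta}(p,4-p)$ distribution. Replace the exponent $-2$ by $-1$, and use $v(1-v)\le\frac14$ and $\mathbb E\,v(1-v)=p(4-p)/20\ge\frac3{20}$. This gives
\[
\widehat\Phi(\xi)\le1-\frac35\cdot\frac{\xi-1}{\xi+1}\le1-\frac{\xi^2-1}{7\xi^2},
\]
where the last step uses $5(\xi+1)^2\le21\xi^2$. This is the second inequality in \eqref{eq-two-bounds}.
\end{proof}

\subsection{Proof of the fourth moment bound}

\begin{proof}[Proof of Proposition~\ref{prp-fourth}]
\emph{Step 1: an auxiliary moment.}
Put $Z=(A+s)^{-1/2}B(A+s)^{-1/2}$ and $Z_0=A(A+s)^{-1}$. Define
\[
\widehat m:=\int\tr(ZZ_0)^2d\omega=\sum_{i,k}|B_{ik}|^2a_ia_k\int\frac{d\omega}{(a_i+s)^2(a_k+s)^2}=\int\widehat\Phi(\cosh x)\,d\kappa .
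\]
Since $Z_0\pm Z\succeq0$, we have $\tr(ZZ_0)^2-\tr Z^4=\tr[Z(Z_0+Z)Z(Z_0-Z)]\ge0$. Together with $\widehat\Phi\le\Phi$ this gives
\begin{equation}\label{eq-order}
m_4\le\widehat m\le m_2 .
\end{equation}

\emph{Step 2: positivity for the tensor product.}
Now let $R=(A\otimes A'+s)^{-1}$. Let $Z_0,Z_1,Z_2,Z$ be the matrices $R^{1/2}TR^{1/2}$ for $T=A\otimes A'$, $B\otimes A'$, $A\otimes B'$, $B\otimes B'$, respectively. The matrices $W_\pm=Z_0+Z\pm(Z_1+Z_2)$ correspond to $T=(A\pm B)\otimes(A'\pm B')$, so they are positive semidefinite. Therefore
\[
0\le\tr(ZW_+ZW_-)=\tr\bigl(Z(Z_0+Z)\bigr)^2-\tr\bigl(Z(Z_1+Z_2)\bigr)^2 .
\]
Conjugation by $U\otimes I$ changes the signs of $Z$ and $Z_1$ and fixes $Z_0$ and $Z_2$. So $\tr(Z^3Z_0)=\tr(ZZ_1ZZ_2)=0$, and
\begin{equation}\label{eq-pos}
\tr Z^4\ge\tr(ZZ_1)^2+\tr(ZZ_2)^2-\tr(ZZ_0)^2 .
\end{equation}

\emph{Step 3: the mixed terms.}
The matrix $B'$ occurs only twice in $(ZZ_1)^2$. In an eigenbasis of $A'$, with the notation of Lemma~\ref{lem-two},
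\[
\tr(ZZ_1)^2=\sum_{j,l}|B'_{jl}|^2a_j'a_l'\,\tr\bigl[(R_{a'_j}B)^2(R_{a'_l}B)^2\bigr].
\]
For $u=a_j'$ and $v=a_l'$, the matrix $C$ of that lemma has entries
\[
C_{ik}=B_{ik}\Bigl[\frac1{(a_ia_j'+s)(a_ka_l'+s)}-\frac1{(a_ia_l'+s)(a_ka_j'+s)}\Bigr].
\]
Apply Lemma~\ref{lem-two} and rescale $s$ by $(a_ia_ka_j'a_l')^{1/2}$ in each error term. The result is
\[
\int\tr(ZZ_1)^2d\omega\ge m_4\widehat m'-\frac J2,\qquad
J:=\int\!\!\int\!\!\int\bigl[r(s,c_+)-r(s,c_-)\bigr]^2d\omega\,d\kappa\,d\kappa' .
\]
In the same way $\int\tr(ZZ_2)^2d\omega\ge\widehat m\,m_4'-J/2$.

\emph{Step 4: conclusion.}
Integrating \eqref{eq-pos} gives $m_4^\otimes\ge m_4\widehat m'+\widehat m\,m_4'-\widehat m^\otimes-J$. That is,
\[
\Delta_2\ge-(\widehat m-m_4)(\widehat m'-m_4')-\bigl[\widehat m^\otimes-\widehat m\,\widehat m'+J\bigr].
\]
By \eqref{eq-order}, the product is at most $(m_2-m_4)(m_2'-m_4')=\iint\delta_2(\theta)\delta_2(t)$. The bracket equals $\int\!\!\int\mathcal E\,d\kappa\,d\kappa'$, which is at most $C_pD$ by Lemma~\ref{lem-error}.
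\end{proof}

\section{The erasure bound}\label{sec-proof}

\subsection{Two scalar lemmas for $1<p<2$}

In this range all $w_k$ are positive. Put $T_j:=\sum_{k>j}w_k$, so that $T_0=1$ and $T_1=1-w_1$. Put also $\gamma:=(p+1)/3\in(\frac23,1)$.

\begin{lemma}[Tails]\label{lem-tails}
The sequence $T_j$ is log-convex, $T_3\ge T_1^2$, and $w_1T_1\ge(3-2\gamma)w_2$.
\end{lemma}

\begin{proof}
We have $\binom p{2k}=-\pi^{-1}\sin(\pi p)\,\beta(2k-p,p+1)$. Summing over $k>j$ shows that $T_j=\mathbb E\,z^{2j}$ for the probability density proportional to $z^{1-p}(1-z)^{p-1}/(1+z)$ on $(0,1)$. This proves log-convexity.

The density is that of $\mathrm{Beta}(2-p,p)$ times a decreasing function, so $T_1\le(2-p)(3-p)/6$. The ratio $T_3/T_1$ is the fourth moment of the $\mathrm{Beta}(3-p,p)$ density tilted by the increasing function $z/(1+z)$. So
\[
T_3/T_1\ge(3-p)(4-p)(5-p)(6-p)/360 .
\]
By convexity, $(4-p)(5-p)(6-p)\ge60-47(p-1)\ge60(2-p)$. Hence $T_3/T_1\ge T_1$.

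Since $w_2=qw_1/12$, the last claim reads $T_1\ge q(7-2p)/36$. Expanding $2/(1+z)$ in powers of $(1-z)/2$ gives
\[
T_1=\frac q6\cdot\frac{N_4(p)}{N_2(p)},\qquad
N_b(p):=\mathbb E_{\mathrm{Beta}(b-p,p)}\frac2{1+z}=\sum_{n\ge0}\frac{(p)_n}{(b)_n}2^{-n},
\]
where $(p)_n$ is the rising factorial. Put $x=p-1$ and $\ell=\log2$. The function $N_2$ is convex, with $N_2(1)=2\ell$ and $N_2(2)=2$, so $N_2(p)\le2\ell+2(1-\ell)x$. Each term of $N_4$ is nondecreasing in $p$, so $N_4(p)\ge N_4(1)+x/8=6\ell-3+x/8$. Therefore
\[
6N_4-(7-2p)N_2\ge(26\ell-18)+\bigl(14\ell-\tfrac{37}4\bigr)x+4(1-\ell)x^2>0,
\]
because $\frac9{13}<0.693<\ell<1$.
\end{proof}

\begin{lemma}[The classical term absorbs the losses]\label{lem-scalar}
For $0\le\theta\le t\le1$,
\[
F(\theta,t):=\Gamma(\theta,t)-\gamma w_2\delta_2(\theta)\delta_2(t)-(1-\gamma)w_2\ell_2(\theta,t)-\sum_{k\ge3}w_k\ell_k(\theta,t)\ge0 .
\]
\end{lemma}

\begin{proof}
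We have $F(\theta,1)=0$, so assume $0<t<1$.

\emph{Step 1: reduction to the diagonal.}
Write $F=\sum_kd_k(t)\theta^{2k}$. The coefficients are
\begin{align*}
d_1&=w_1\bigl(t^2-\psi(t)\bigr)-\gamma w_2t^2(1-t^2),\\
d_2/w_2&=1-4(1-t)-\psi(t)+\gamma(1-t)(3-t),\\
d_k/w_k&=1-2k(1-t)-\psi(t)\qquad(k\ge3).
\end{align*}
Since $t^2-\psi(t)\ge T_1t^2(1-t^2)$ and $3-2\gamma\ge\gamma$, Lemma~\ref{lem-tails} gives $d_1\ge0$. For $k\ge2$ the ratio $d_k/w_k$ decreases to $-\infty$. So there is $n\ge1$ with $d_k\ge0$ for $k\le n$ and $d_k\le0$ for $k>n$. Then $\theta^{-2n}F(\theta,t)$ is nonincreasing in $\theta$, and it suffices to take $\theta=t$.

\emph{Step 2: the diagonal.}
Summing the series,
\[
F(t,t)=\psi(1-\psi)-t(1-t)\psi'+(1-t)^2(w_1t^2+2\gamma w_2t^4).
\]
Put $\mathcal T(y)=\sum_jT_jy^j$, so that $1-\psi(t)=(1-t^2)\mathcal T(t^2)$. Then, with $\mathcal T$ and $\mathcal T'$ evaluated at $t^2$,
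\[
\frac{F(t,t)}{(1-t)^2}=(1+2t)\mathcal T+2(1+t)t^2\mathcal T'-(1+t)^2\mathcal T^2+w_1t^2+2\gamma w_2t^4 .
\]
For $k\ge2$ put $O_k:=2\sum_{i=1}^{k-1}(T_k-T_iT_{k-i})$. Log-convexity and $T_0=1$ give $O_k\ge0$. Collecting powers of $t$,
\[
\frac{F(t,t)}{(1-t)^2}=\bigl[w_1T_1-(3-2\gamma)w_2\bigr]t^4+\sum_{k\ge3}\Bigl[O_{k-1}t^{2k-1}+\Bigl(\frac{O_{k-1}+O_k}2-kw_k\Bigr)t^{2k}\Bigr].
\]
The first term is nonnegative by Lemma~\ref{lem-tails}. The $k$-th summand is at least $(\frac32O_{k-1}-kw_k)t^{2k}$.

By log-convexity, $T_iT_{k-1-i}\le T_1T_{k-2}$ for $1\le i\le k-2$. Moreover $T_k/T_{k-2}\ge T_3/T_1\ge T_1$, so $T_1T_{k-2}\le T_k$. Hence, for $k\ge3$,
\[
\tfrac32O_{k-1}\ge3(k-2)(T_{k-1}-T_k)=3(k-2)w_k\ge kw_k .\qedhere
\]
\end{proof}

\subsection{Proof of the matrix form}

\begin{proof}[Proof of Theorem~\ref{thm-matrix}]
In Steps 1--3 we use \eqref{eq-split} together with $w_1\Delta_1=12w_2D$ and $D\ge0$ from Proposition~\ref{prp-second}.

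\emph{Step 1: $3<p<4$.}
All $w_k$ are positive. The terms $j=1$ of the last sum in \eqref{eq-cov} give $\Gamma\ge w_1\sum_kw_k\delta_k(\theta)\delta_k(t)$. By Proposition~\ref{prp-higher}(ii),
\[
\Psi^\otimes-\Psi\Psi'\ge12w_2D+\bigl(w_1-\tfrac12\bigr)\sum_{k\ge2}w_k\iint\delta_k(\theta)\delta_k(t).
\]
This is nonnegative, since convexity of numerator and denominator gives
\[
w_1=\frac{p(p-1)}{2^p-2}\ge\frac{6+5(p-3)}{6+8(p-3)}>\frac12 .
\]

\emph{Step 2: $2<p<3$.}
Now $w_k<0$ for $k\ge2$, and the first formula in \eqref{eq-cov} gives
\[
\Gamma\le-\sum_{k\ge2}|w_k|\delta_k(\theta)\delta_k(t).
\]
By Propositions~\ref{prp-fourth} and \ref{prp-higher}(iii),
\[
\sum_{k\ge2}w_k\Delta_k\le|w_2|C_pD+\sum_{k\ge2}|w_k|\iint\delta_k(\theta)\delta_k(t).
\]
Hence $\Psi^\otimes-\Psi\Psi'\le-|w_2|(12-C_p)D\le0$, because $C_p\le72/7<12$.

\emph{Step 3: $1<p<2$.}
All $w_k$ are positive. Bound $\gamma\Delta_2$ by Proposition~\ref{prp-fourth}. Bound $(1-\gamma)\Delta_2$, and $\Delta_k$ for $k\ge3$, by Proposition~\ref{prp-higher}(i). This gives
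\[
\Psi^\otimes-\Psi\Psi'\ge w_2(12-\gamma C_p)D+\iint F\bigl(\min(\theta,t),\max(\theta,t)\bigr).
\]
The integral is nonnegative by Lemma~\ref{lem-scalar}. Finally $\gamma C_p=\frac37(p^3-8p^2+13p+22)$. The cubic equals $28$ at $p=1$, and its derivative $(p-1)(3p-13)$ is negative on $(1,2)$. So $\gamma C_p\le12$.

\emph{Step 4: $p=2,3,4$.}
Dividing $A$ and $B$ by $(\tr A^p)^{1/p}$ makes a pair symmetric for each $p$, and $\Psi$ then depends continuously on $p$. The remaining orders follow by taking limits.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Alsan, M. 2014. ``Extremal Channels of Gallager's $E_0$ under the Basic Polarization Transformations.'' \emph{IEEE Trans. Inf. Theory} 60.
\item Beigi, S., C. Hirche, and M. Tomamichel. 2025. ``Some Properties and Applications of the New Quantum $f$-Divergences.'' arXiv:2501.03799.
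\item Curry, H. B., and I. J. Schoenberg. 1966. ``On P\'olya Frequency Functions IV: The Fundamental Spline Functions and Their Limits.'' \emph{J. Analyse Math.} 17: 71--107.
\item Frenkel, P. E. 2023. ``Integral Formula for Quantum Relative Entropy Implies Data Processing Inequality.'' \emph{Quantum} 7: 1102.
\item Hein\"avaara, O. 2025. ``Tracial Joint Spectral Measures.'' \emph{Invent. Math.} 239: 505--26.
\item Hirche, C. 2020. ``R\'enyi Bounds on Information Combining.'' \emph{Proc. IEEE Int. Symp. Inf. Theory}.
\item Hirche, C., X. Guan, and M. Tomamichel. 2023. ``Chain Rules for R\'enyi Information Combining.'' \emph{Proc. IEEE Int. Symp. Inf. Theory}. arXiv:2305.02589.
\item Hirche, C., and D. Reeb. 2018. ``Bounds on Information Combining with Quantum Side Information.'' \emph{IEEE Trans. Inf. Theory} 64. arXiv:1706.09752.
\item Hirche, C., and M. Tomamichel. 2024. ``Quantum R\'enyi and $f$-Divergences from Integral Representations.'' \emph{Commun. Math. Phys.} 405: 208.
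\item Land, I., S. Huettinger, P. A. Hoeher, and J. B. Huber. 2005. ``Bounds on Information Combining.'' \emph{IEEE Trans. Inf. Theory} 51.
\item Rey-Bellet, L. 2026. ``A Stieltjes Representation of Order $p$ for $\tr[(A+tB)^{-p}]$.'' arXiv:2611.03208.
\item Schmitt, L. 2026. ``Relative Entropy Representations via Tracial Joint Spectral Measures.'' arXiv:2609.12547.
\item Sutskover, I., S. Shamai, and J. Ziv. 2005. ``Extremes of Information Combining.'' \emph{IEEE Trans. Inf. Theory} 51.
\item Wyner, A. D., and J. Ziv. 1973. ``A Theorem on the Entropy of Certain Binary Sequences and Applications: Part I.'' \emph{IEEE Trans. Inf. Theory} 19: 769--72.
\end{list}

\end{document}
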